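\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ro}{\mathrm{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title[Green's function monotonicity without conditions at infinity]
{Green's function monotonicity on $3$-manifolds without conditions at infinity}
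\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monotonicity formula of Agostiniani, Mazzieri and Oronzio is shown to hold for the minimal $p$-Green's function, $1<p<3$, of every complete $p$-nonparabolic $3$-manifold with nonnegative scalar curvature and vanishing second Betti number. The Green's function is not assumed to vanish at infinity, and an example on $\R^3$ shows that it need not do so. For finite second Betti number the formula holds with a linear correction, which is optimal for $p=2$. The sharp gradient estimate of Colding and Minicozzi, with rigidity, is obtained in the same generality. As applications we prove a positive mass theorem for the isocapacitary masses with no asymptotic assumption, and we find the best constant in a Cohn-Vossen type inequality.
\end{abstract}

\maketitle

\section{A monotonic quantity for the minimal Green's functions}\label{sec:mono}

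In dimension three, a lower bound on the scalar curvature can be exploited by combining the Bochner formula with the Gauss--Bonnet Theorem on the level sets of a harmonic function, as in Stern~\cite{Stern}. For the Green's function this leads to the monotonicity formulas of Munteanu and Wang~\cite{MW1} and of Agostiniani, Mazzieri and Oronzio~\cite{AMO}, the second of which yields the Positive Mass Theorem. Versions for $p$-harmonic functions were developed in~\cite{CCLT,AMMO,BPP}, and a sharp average gradient estimate was proved by Colding and Minicozzi~\cite{CM}. All these results need closed level sets, and so they assume that the potential is proper. The gradient estimates need still more control at infinity: a Ricci curvature bound in~\cite{MW1,CCLT}, decay of the gradient in~\cite{CM,CF}, or an asymptotic condition on the level sets in~\cite[Lemma~3.1]{BFM}, which was verified for asymptotically flat manifolds in~\cite{BF}. We show that none of these conditions is needed. Completeness is enough.

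Throughout, $(M,g)$ is a connected, complete, noncompact Riemannian $3$-manifold without boundary, not necessarily orientable, with scalar curvature $\Ro$. We fix
\[
1<p<3,\qquad k=\frac{3-p}{p-1},
\]
and assume that $M$ is $p$-nonparabolic. Given $o\in M$, let $G$ be the minimal positive solution of $-\Delta_pG=4\pi k^{p-1}\delta_o$, and set $\rho=G^{-1/k}$, so that $\rho=|x|$ in $\R^3$. Let $\Sigma_t=\{\rho=t,\ \na\rho\ne0\}$. This is a smooth surface, possibly noncompact and possibly disconnected. We write $\HH$ and $\mathring\hh$ for its mean curvature and traceless second fundamental form with respect to $\na\rho/|\na\rho|$, and $\na^\top$ for the tangential gradient. Define
\begin{gather*}
A(t)=\frac1{t^2}\int_{\Sigma_t}|\na\rho|^2\,d\sigma,\qquad
B(t)=\frac1t\int_{\Sigma_t}\HH\,|\na\rho|\,d\sigma,\qquad
F(t)=t\,\big(4\pi-B(t)+A(t)\big),\\
E(t)=\int_{\Sigma_t}\bigg[\frac{\big|\na^\top|\na\rho|\big|^2}{|\na\rho|^2}+\frac\Ro2+\frac{|\mathring\hh|^2}2+\frac{2k+1}{4}\Big(\HH-\frac{2|\na\rho|}{\rho}\Big)^2\bigg]d\sigma .
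\end{gather*}
For $p=2$ and $u=1-G$ we have $|\na\rho|=t^2|\na u|$ on $\Sigma_t$, so $F$ is the function of~\cite[Theorem~1.1]{AMO}.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a complete, $p$-nonparabolic $3$-manifold, $1<p<3$, with $\Ro\ge0$ and $\beta:=\dim H_2(M;\Q)<\infty$. Then the integrals above converge absolutely for almost every $t$ and define functions in $L^1_{loc}(0,\infty)$. After a modification on a null set, $A$ is continuous,
\[
F_\beta(t):=F(t)+4\pi\beta\,t
\]
is right-continuous, and the following statements hold.
\begin{enumerate}
\item[(i)] $F_\beta$ is nondecreasing and $F_\beta(0^+)=0$. More precisely,
\[
F_\beta(t)-F_\beta(s)\ \ge\ \int_s^tE(\tau)\,d\tau\qquad\text{for all }0<s<t .
\]
\item[(ii)] For every $t>0$,
\begin{equation}\label{eq:rep}
t\,\big(4\pi(1+\beta)-A(t)\big)=k\int_1^\infty F_\beta(t\xi)\,\xi^{-k-2}\,d\xi .
\end{equation}
In particular the left-hand side is nondecreasing, and
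\begin{equation}\label{eq:grad}
A(t)\le4\pi(1+\beta).
\end{equation}
\item[(iii)] If $\lim_{t\to\infty}F_\beta(t)=0$, or if equality holds in~\eqref{eq:grad} for some $t$, then $(M,g)$ is isometric to $\R^3$.
\end{enumerate}
\end{theorem}

If $G\to0$ at infinity, the integrals are continuous near every regular value and no modification takes place there. Thus the case $p=2$, $\beta=0$ contains the monotonicity statement of~\cite[Theorem~1.1]{AMO} and the abstract positive mass theorem~\cite[Corollary~1.3]{AMO}. It also gives~\cite[Theorem~1]{CM} without the assumptions $G\to0$ and $|\na G|\to0$; an orientable one-ended manifold with vanishing first Betti number, as considered there, has $\beta=0$. In Section~\ref{sec:ex} we construct a complete metric on $\R^3$ with $\Ro>0$ whose Green's function has noncompact level sets, and we show that the dependence on $\beta$ is optimal for $p=2$.

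\begin{remark}
Two recent papers dispense with conditions at infinity in related problems. You and Zhang~\cite{YZ} obtain topological obstructions to $\Ro\geq0$ from Dirichlet Green's functions and Hadamard's variational formula. Munteanu and Wang~\cite{MW2} use $\mu$-bubbles to estimate the bottom of the spectrum, and to prove parabolicity when $\Ro\ge1$. Those arguments proceed by contradiction on bounded domains and do not give a monotonicity formula for $G$ itself. Our Lemma~\ref{lem:L3} uses completeness through a drift term. This device comes from Gromov's $\mu$-bubbles~\cite{Gro} and from their counterpart for spacetime harmonic functions, due to Hirsch, Kazaras, Khuri and Zhang~\cite{HKKZ}.
\end{remark}

We recall some standard facts, for which see~\cite{Hol} and~\cite[Section~2]{MRS}. The function $G$ is the locally uniform limit, away from $o$, of the Dirichlet Green's functions of an exhaustion, and it is bounded outside every neighbourhood of $o$. It is $C^1$ on $M\setminus\{o\}$ and smooth where $\na G\ne0$. At the pole, $\rho/\mathrm{dist}(o,\cdot)\to1$ and $|\na\rho-\na\mathrm{dist}(o,\cdot)|\to0$. Hence, for large $S$, the set $U_S=\{G\ge S\}\cup\{o\}$ is a smooth closed ball. Put $M_S=\{G\le S\}$.

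A smooth connected open set $\Om$ with $U_S\subset\Om\Subset M$ is called \emph{admissible} if $M\setminus\Om$ has no compact component. Such sets exhaust $M$. Let $P_\Om$ be the $p$-harmonic function on $\Om\setminus U_S$ that equals $S$ on $\pa U_S$ and $0$ on $\pa\Om$, extended by zero. Comparison with the Dirichlet Green's functions gives $P_\Om\to G$ locally uniformly as $\Om\nearrow M$. Let $\cC$ be the convex set of compactly supported Lipschitz functions on $M_S$ that equal $S$ on $\pa U_S$. The $P_\Om$ form a minimising sequence for the $p$-energy in $\cC$. By the uniform convexity of $L^p$,
\begin{equation}\label{eq:cap}
\int_{M_S}|\na G|^p=\inf_{\varphi\in\cC}\int_{M_S}|\na\varphi|^p,
\end{equation}
and $\na\varphi_j\to\na G$ in $L^p(M_S)$ for every minimising sequence $\varphi_j$. Testing the equation with $\zeta(P_\Om)$, where $\zeta\in C^1$ and $\zeta(0)=0$, and passing to the limit, we get $\int_{M_S}\zeta'(G)|\na G|^p=4\pi k^{p-1}\zeta(S)$. By the Coarea Formula, this means that
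\begin{equation}\label{eq:flux}
\int_{\Sigma_t}|\na\rho|^{p-1}d\sigma=4\pi t^2\qquad\text{for a.e. }t .
\end{equation}
In particular $A(t)\to4\pi$ as $t\to0^+$.

We next record two pointwise identities. For a smooth function $v$, on the set $\{\na v\ne0\}$ we put
\[
w=|\na v|,\quad n=\frac{\na v}w,\quad \HH=-\dv n,\quad y=\frac{\langle\na w,n\rangle}w,\quad
\cD=\frac{|\na^\top w|^2}{w^2}+\frac\Ro2+\frac{|\mathring\hh|^2}2 .
\]
The geometric quantities refer to the level sets of $v$, whose scalar curvature is denoted by $\Ro^\Sigma$. All integrals that contain these quantities are restricted to $\{\na v\neq0\}$. We have $\Delta v=w(y-\HH)$, and so
\begin{equation}\label{eq:div1}
\dv(w\na v)=w^2(2y-\HH).
\end{equation}
Consider the vector field $Z=\na w-(\Delta v)n=\na^\top w+\HH w\,n$. The Bochner formula and the Gauss equation give, respectively,
\begin{align}
\dv Z&=w\Big(\Ric(n,n)+|\mathring\hh|^2+\frac{|\na^\top w|^2}{w^2}-\frac{\HH^2}2+\HH y\Big)\label{eq:div2}\\
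&=w\Big(\cD-\frac{\Ro^\Sigma}2-\frac{\HH^2}4+\HH y\Big).\label{eq:div3}
\end{align}
For $v=G$ the $p$-Laplace equation reads $y=\frac{k+1}2\HH$. In this case let $a(s)$, $b(s)$ and $q(s)$ be the integrals over the regular part of $\{G=s\}$ of
\[
w^2,\qquad \HH w,\qquad \cD+\tfrac{2k+1}4\HH^2 .
\]
If the level sets are compact and regular, then~\eqref{eq:div1} and~\eqref{eq:div3} give $a'=kb$ and $b'=q-2\pi\chi(\{G=s\})$, which is the computation of~\cite{AMO}. The next proposition, proved in Section~\ref{sec:proof}, is the substitute for it in general. Its last assertion replaces the conditions at infinity.

\begin{proposition}\label{prop:key}
Under the assumptions of Theorem~\ref{thm:main}, the integrals $a,b,q$ converge absolutely for a.e.\ $s$ and belong to $L^1_{loc}(0,\infty)$. In the sense of distributions,
\begin{equation}\label{eq:ab}
a'=k\,b,\qquad b'\ge q-4\pi(1+\beta).
\end{equation}
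Moreover, $\int_0^1a(s)\,s^{-2}\,ds<\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=1+\beta$. For $s=t^{-k}$ we have $A=t^{2k}a/k^2$, $B=t^kb/k$ and $q=E+(2k+1)(B-A)$. Proposition~\ref{prop:key} becomes
\begin{equation}\label{eq:AB}
tA'=k(2A-B),\qquad tB'\le4\pi N-E+(2k+1)A-(k+1)B,
\end{equation}
together with $\int_1^\infty A(t)\,t^{-k-1}dt<\infty$. Since $F_\beta=t(4\pi N-B+A)$, it follows from~\eqref{eq:AB} that $F_\beta'\ge E$ in the sense of distributions. Setting $D=4\pi N-A$, we also get
\begin{equation}\label{eq:D}
(t^{-k}D)'=-k\,t^{-k-2}F_\beta .
\end{equation}
If $F_\beta(0^+)$ were different from zero, integration of~\eqref{eq:D} would give $|D|\ge c/t$ for small $t$. As $A$ is bounded near $0$, this proves (i).

By (i) and~\eqref{eq:D}, the function $t^{-k}D$ is nonincreasing. It is integrable at infinity with respect to $dt/t$, so its limit is zero. Integrating~\eqref{eq:D} over $(t,\infty)$ gives~\eqref{eq:rep}, and (ii) follows.

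By (i) and (ii), either assumption in (iii) forces $F_\beta\equiv0$. Then the integrand of $E$ vanishes on $\{\na\rho\ne0\}$. In terms of $\rho$, the $p$-Laplace equation is
\[
(p-1)\,\frac{\langle\na|\na\rho|,\na\rho\rangle}{|\na\rho|^2}=\frac{2|\na\rho|}\rho-\HH .
\]
Hence $|\na\rho|$ is locally constant where it is not zero. It is continuous on the connected set $M\setminus\{o\}$ and tends to $1$ at $o$, so $|\na\rho|\equiv1$. By completeness, every integral curve of $-\na\rho$ reaches $o$ in time $\rho$. Therefore $\rho$ is the distance from $o$, it is smooth on $M\setminus\{o\}$, and $\exp_o$ is a diffeomorphism. In polar coordinates $g=d\rho^2+g_\rho$. The conditions $\mathring\hh=0$ and $\HH=2/\rho$ give $\pa_\rho g_\rho=2g_\rho/\rho$, so that $g_\rho=\rho^2g_{\mathbb S^2}$.
\end{proof}

\section{Proof of the monotonicity for noncompact level sets}\label{sec:proof}

The natural strategy is to approximate $G$ by functions with closed level sets. The difficulty is that $\int_{\{G=s\}}|\na G|^2$ is scale invariant, so that part of the corresponding integral for the approximations could escape to infinity. To rule this out we need their gradients to converge strongly in $L^3$. We use two approximations. The first, with a drift, gives a uniform $L^3$ bound. The second, with a small $3$-Laplacian term, gives strong convergence.

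We fix a large $S$, and we keep the notation $N=1+\beta$. For an admissible $\Om$ we write $W=\overline\Om\cap M_S$. We use the following regularity results for bounded weak solutions of $\dv(\varsigma(w)\na v)=\Theta$, where $|\Theta|\le C(1+\varsigma(w)w^2)$. If $\varsigma(1)$ and $1+w\varsigma'/\varsigma$ lie between two positive constants, there are interior $C^{1,\alpha}$ estimates that depend only on these constants, $C$, $\sup|v|$ and the local geometry~\cite[Theorem~1.7]{Lie91}. If in addition $\varsigma$ is comparable to $(\ep+w)^m$, with $m>-1$ and $0\le\ep\le1$, the estimates hold up to a smooth boundary on which $v$ is constant, uniformly in $\ep$~\cite[Theorem~1]{Lie88}.

The first lemma is the level set inequality on a bounded domain. Critical points are removed by a cut-off in $|\na v|$, as in~\cite{AMO}.

\begin{lemma}\label{lem:GB}
Let $\Om$ be admissible. Let $v\in C^\infty(W)$ satisfy $|\Delta v|\le C|\na v|$, with $v=S$ on $\pa U_S$ and $v=s_0<S$ on $\pa\Om$. Then $s_0\le v\le S$, the function $|\na\na v|^2/w$ is integrable, and for every nonnegative $\phi\in C^1([s_0,S])$,
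\begin{multline}\label{eq:GB}
\int_W\phi(v)\,w\Big(\cD-\frac{\HH^2}4+\HH y\Big)+\int_W\phi'(v)\,\HH w^2\\
\le4\pi N\int_{s_0}^S\phi\ +\ \phi(S)\int_{\pa U_S}\HH w\ -\ \phi(s_0)\int_{\pa\Om}\HH w .
\end{multline}
\end{lemma}

\begin{proof}
The function $v$ solves a linear equation $\Delta v=\langle X,\na v\rangle$ with $X$ bounded. So the Strong Maximum Principle applies, and $w>0$ on $\pa W$ by Hopf's Lemma.

Let $s\in(s_0,S)$ be a regular value and let $U=U_S\cup\{v\ge s\}$. Every component of $\{v>s\}$ meets $\pa U_S$, so $U$ is connected. Every component of $\{v<s\}$ meets $\pa\Om$, so no component of $M\setminus\operatorname{int}U$ is compact. By excision $H_3(M,U;\Q)=0$, and therefore $H_2(U;\Q)$ injects into $H_2(M;\Q)$. It follows that
\begin{equation}\label{eq:chi}
\chi(\{v=s\})=2\chi(U)\le2\big(1+\dim H_2(U;\Q)\big)\le2N .
\end{equation}

Since $y-\HH$ is bounded and $|\na\na v|^2=w^2(|\mathring\hh|^2+\frac12\HH^2+y^2)+2|\na^\top w|^2$, formula~\eqref{eq:div2} gives
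\[
\dv Z\ge c\,\frac{|\na\na v|^2}w-Cw,\qquad
\langle Z,\na w\rangle=|\na^\top w|^2+w^2\HH y\ge-Cw^2 ,
\]
with constants depending on $v$. Let $\eta$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Applying the Divergence Theorem to $\eta(w/\ep)Z$ and letting $\ep\to0$, we find that $|\na\na v|^2/w$ is integrable. Hence so are $\dv Z$ and $w\Ro^\Sigma$. The cut-off error $\ep^{-1}\eta'(w/\ep)\langle Z,\na w\rangle$ is bounded by $C\,\mathbb I_{\{0<w<2\ep\}}|\na\na v|^2/w$, which tends to zero in $L^1$. So the Divergence Theorem holds for $\phi(v)Z$. Finally, by Sard's Theorem, the Coarea Formula, the Gauss--Bonnet Theorem and~\eqref{eq:chi},
\[
\int_W\phi(v)\,w\,\frac{\Ro^\Sigma}2\le4\pi N\int_{s_0}^S\phi .
\]
Together with~\eqref{eq:div3} this gives~\eqref{eq:GB}.
\end{proof}

\begin{lemma}\label{lem:L3}
We have $\int_{M_S}|\na G|^3\,G^{-2}<\infty$. Moreover, there are $\varphi_j\in\cC$ such that $\na\varphi_j\to\na G$ both in $L^p(M_S)$ and in $L^3(M_S)$.
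\end{lemma}

\begin{proof}
Put $\lambda_0=\max\{1,1/(p-1)\}$ and $\gamma=1/(72\lambda_0^2)$. By completeness there is a smooth proper function $\ell\ge0$ on $M$ with $|\na\ell|\le2$. For large $L$, let $s_0=1/L$ and choose an admissible $\Om\supset\{\ell\le L\}$. Given $\Lambda\ge1$, choose a smooth positive function $\theta$ with $|\theta'|\le1/16$, equal to $L/64$ on $[0,L/2]$ and to $1/\Lambda$ on $[L,\infty)$. Then $f=1/\theta(\ell)$ satisfies
\begin{equation}\label{eq:f}
|\na f|\le\frac{f^2}8,\qquad f=\frac{64}L\ \text{ on }\{\ell\le L/2\},\qquad f=\Lambda\ \text{ on }\pa\Om .
\end{equation}
For $0<\ep\le1/L$ and $\varsigma=(w^2+\ep^2)^{(p-2)/2}$, consider the problem
\begin{equation}\label{eq:drift}
\dv(\varsigma\na v)=f\varsigma\big(\sqrt{w^2+\ep^2}-\ep\big)\ \text{ in }W,\qquad
v=S\ \text{ on }\pa U_S,\qquad v=s_0\ \text{ on }\pa\Om .
\end{equation}
After division by $\varsigma$, the equation is uniformly elliptic and has smooth coefficients, and its right-hand side is at most $fw$. The Maximum Principle, the $C^{1,\alpha}$ estimates recalled above and the Leray--Schauder Theorem~\cite[Chapter~11]{GT} provide a solution $v\in C^\infty(W)$. It satisfies the assumptions of Lemma~\ref{lem:GB}. Where $w>0$, the equation can be written as
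\begin{equation}\label{eq:y}
y=\lambda(\HH+f-e),\qquad \tfrac12\le\lambda\le\lambda_0,\qquad 0\le e\le f,\qquad ew\le\ep f .
\end{equation}
Here $1/\lambda=1+(p-2)w^2/(w^2+\ep^2)$ and $e=f-f(\sqrt{w^2+\ep^2}-\ep)/w$.

\emph{Choice of $\Lambda$ and $\ep$.} Let $d$ be the distance from $\pa\Om$, which is smooth in a collar $\{d\le d_0\}\subset W$. For $\mu>\lambda_0\max|\Delta d|$, the function
\[
s_0+S\,\frac{1-\exp(-\mu d)}{1-\exp(-\mu d_0)}
\]
is a supersolution for the operator on the left of~\eqref{eq:drift}, while $v$ is a subsolution. By comparison, $w\le C_\Om$ on $\pa\Om$, where $C_\Om$ does not depend on $f$ or $\ep$. On $\pa\Om$ the function $\HH$ is the mean curvature of $\pa\Om$. We can therefore fix $\Lambda$ so large that
\begin{equation}\label{eq:bdry}
\HH+f-\gamma\,w/v\ge0\qquad\text{on }\pa\Om .
\end{equation}
We then fix $\ep$ so small that $\ep\int_Wf^2\le1$ and $\ep^p|W|\le1$.

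\emph{The main estimate.} Let $z=w/v$. The vector field $f\na v-\gamma z\na v$ is of class $C^1$, and by~\eqref{eq:div1} its divergence is
\[
w\big[f(y-\HH)+\langle\na f,n\rangle+\gamma z^2-\gamma z(2y-\HH)\big].
\]
We integrate it over $W$ and add~\eqref{eq:GB} with $\phi=1$. Using $\cD\ge0$ and~\eqref{eq:bdry}, we obtain
\begin{equation}\label{eq:Q}
\int_Ww\,Q\le4\pi NS+\int_{\pa U_S}(\HH+f)\,w ,
\end{equation}
where
\[
Q=y(\HH+f)-\frac{\HH^2}4-\HH f-|\na f|+\gamma z^2-\gamma z(2y-\HH).
\]
Since $\lambda\ge1/2$,
\[
\lambda(\HH+f)^2-\frac{\HH^2}4-\HH f\ \ge\ \frac{\HH^2}4+\frac{f^2}2 .
\]
Put $m=|\HH|+f$. Then $|2y-\HH|\le3\lambda_0m$, and~\eqref{eq:f} and~\eqref{eq:y} give
\[
Q\ \ge\ \frac{m^2}8+\gamma z^2-\lambda_0\,e\,m-3\lambda_0\gamma\,z\,m\ \ge\ \frac\gamma2z^2-4\lambda_0^2e^2 .
\]
Moreover $\int_Wwe^2\le\ep\int_Wf^2\le1$.

Now let $L\to\infty$. We have $0\le v\le S$, and $f\to0$ locally uniformly. So the functions $v=v_L$ are bounded in $C^{1,\alpha}$ on compact subsets of $M_S$, up to $\pa U_S$. In particular the right-hand side of~\eqref{eq:Q} is bounded, and
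\begin{equation}\label{eq:L3}
\int_W\frac{|\na v_L|^3}{v_L^2}\le C
\end{equation}
with $C$ independent of $L$. Multiplying~\eqref{eq:drift} by $v-s_0\ge0$ gives $\int_W\varsigma w^2\le S\int_{\pa U_S}\varsigma w$. As $w^p\le2\varsigma w^2+\ep^p$, we also get $\int_W|\na v_L|^p\le C$.

\emph{The limit.} Along a subsequence, $v_L$ converges in $C^1_{loc}(M_S)$ to a $p$-harmonic function $v_\infty$. The functions $\psi_L=S(v_L-s_0)/(S-s_0)$, extended by zero, belong to $\cC$, and $\na\psi_L\rightharpoonup\na v_\infty$ weakly in $L^p$ and in $L^3$. We test the equations for $v_\infty$ and for $G$ with $\psi_L-P_\Om$ and pass to the limit. This yields
\[
\int_{M_S}\big\langle|\na v_\infty|^{p-2}\na v_\infty-|\na G|^{p-2}\na G,\ \na v_\infty-\na G\big\rangle=0 ,
\]
so that $v_\infty=G$. The first assertion now follows from~\eqref{eq:L3} and Fatou's Lemma. By Mazur's Lemma in $L^p\times L^3$, suitable convex combinations of the $\psi_L$ satisfy the second.
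\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The last assertion follows from Lemma~\ref{lem:L3} and the Coarea Formula. Since $S$ is arbitrarily large, it suffices to prove the others on $(0,S)$.

\emph{Strong convergence.} Let $I_p=\int_{M_S}|\na G|^p$ and $I_3=\int_{M_S}|\na G|^3$. For $j\ge1$ and $\delta>0$ consider
\[
J(v)=\int_W\frac1p\big(|\na v|^2+\delta^2\big)^{p/2}+\frac1{3j}\big(|\na v|^2+\delta^2\big)^{3/2}.
\]
By Lemma~\ref{lem:L3} we can choose first $\varphi\in\cC$, then an admissible $\Om$ that contains $\operatorname{supp}\varphi$ and $\{\ell\le j\}$, and finally $\delta\in(0,1/j)$, in such a way that
\[
J(\varphi)\le\frac{I_p}p+\frac{I_3}{3j}+\frac1{j^2}.
\]
Let $v_j$ minimise $J$ among the functions equal to $S$ on $\pa U_S$ and to $0$ on $\pa\Om$. It solves
\[
\dv\big(\varsigma_j(w_j)\na v_j\big)=0,\qquad
\varsigma_j(w)=(w^2+\delta^2)^{(p-2)/2}+\tfrac1j(w^2+\delta^2)^{1/2} .
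\]
For fixed $j$ the coefficient $\varsigma_j$ is comparable to $1+w$ and is a smooth function of $w^2$. So $v_j\in C^\infty(W)$, and Lemma~\ref{lem:GB} applies to it. Extended by zero, $v_j$ belongs to $\cC$, and hence $\int w_j^p\ge I_p$ by~\eqref{eq:cap}. The inequality $J(v_j)\le J(\varphi)$ then gives
\[
\int_{M_S}w_j^p\to I_p,\qquad \int_{M_S}w_j^3\le I_3+\frac3j .
\]
The first relation implies that $\na v_j\to\na G$ in $L^p$. By the second, the convergence also holds weakly in $L^3$ and the $L^3$ norms converge. Therefore
\begin{equation}\label{eq:strong}
\na v_j\to\na G\qquad\text{strongly in }L^3(M_S).
\end{equation}

The equation for $v_j$ reads $y_j=\lambda_j\HH_j$, where $1/\lambda_j=1+w_j\varsigma_j'(w_j)/\varsigma_j(w_j)$. Again $\frac12\le\lambda_j\le\lambda_0$. Thus the interior $C^{1,\alpha}$ estimates are uniform in $j$, and $v_j\to G$ in $C^1_{loc}$ in the interior of $M_S$. On the open set $\mathcal R=\{G<S,\ \na G\ne0\}$, Schauder estimates improve this to convergence in $C^2_{loc}$, and $\lambda_j\to\frac{k+1}2$ there.

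\emph{Passage to the limit.} For $\phi\in C_c^\infty(0,S)$, identity~\eqref{eq:div1} gives
\begin{equation}\label{eq:I}
\int\phi'(v_j)\,w_j^3+\int\phi(v_j)\,(2\lambda_j-1)\,\HH_jw_j^2=0 .
\end{equation}
If $\phi\ge0$, Lemma~\ref{lem:GB} gives
\begin{equation}\label{eq:II}
\int\phi(v_j)\,w_j\Big(\cD_j+\big(\lambda_j-\tfrac14\big)\HH_j^2\Big)+\int\phi'(v_j)\,\HH_jw_j^2\le4\pi N\int_0^S\phi .
\end{equation}
Taking $\phi=\zeta^2$ in~\eqref{eq:II}, with $\zeta\in C^\infty_c(0,S)$, and using $\lambda_j\ge\frac12$, we find
\[
\frac18\int\zeta(v_j)^2\,\HH_j^2\,w_j\le4\pi N\int_0^S\zeta^2+8\int\zeta'(v_j)^2\,w_j^3\le C(\zeta).
\]
Consequently the functions
\[
\phi'(v_j)\,\HH_jw_j^{1/2}\qquad\text{and}\qquad\phi(v_j)\,(2\lambda_j-1)\,\HH_jw_j^{1/2}
\]
are bounded in $L^2(M_S)$. They converge pointwise on $\mathcal R$, and hence weakly in $L^2(\mathcal R)$. By~\eqref{eq:strong}, $w_j^{3/2}$ converges strongly in $L^2(M_S)$ to $|\na G|^{3/2}$, which vanishes almost everywhere outside $\mathcal R$. So both integrals in~\eqref{eq:I}, and the second integral in~\eqref{eq:II}, converge to the corresponding integrals for $G$ over $\mathcal R$, and the limit integrands are integrable. The first integrand in~\eqref{eq:II} is nonnegative, and we apply Fatou's Lemma to it. By the Coarea Formula, $a,b,q$ are locally integrable, and
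\[
\int_0^S(\phi'a+k\,\phi\,b)\,ds=0,\qquad \int_0^S(\phi\,q+\phi'b)\,ds\le4\pi N\int_0^S\phi\,ds ,
\]
the second for $\phi\geq0$. This is~\eqref{eq:ab}.
\end{proof}

\section{A positive mass theorem without asymptotic assumptions}\label{sec:pmt}

The limit of $F$ depends on the pole, but it bounds from below an invariant of $(M,g)$. For a compact set $K$, let $\mathrm{Cap}_p(K)$ be the infimum of $\int_M|\na\varphi|^p$ over compactly supported Lipschitz functions with $\varphi\ge1$ on $K$. Define $r_p(K)$ by $\mathrm{Cap}_p(K)=4\pi k^{p-1}r_p(K)^{3-p}$, so that it is the radius of a Euclidean ball with the same capacity. The $p$-isocapacitary mass is
\[
m^{(p)}_{iso}(M,g)=\sup_{(K_j)}\ \limsup_{j\to\infty}\ \frac{|K_j|-\frac{4\pi}3r_p(K_j)^3}{2\pi p\,r_p(K_j)^2},
\]
where the supremum runs over all exhaustions of $M$ by smooth compact domains. It goes back to Jauregui~\cite{Jau} for $p=2$ and to Benatti, Fogagnolo and Mazzieri~\cite{BFM} in general. In~\cite{BFM} it is compared with $F$ under conditions at infinity. With Theorem~\ref{thm:main}, that comparison becomes unconditional.

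\begin{theorem}\label{thm:pmt}
Let $(M,g)$ be a complete, $p$-nonparabolic $3$-manifold, $1<p<3$, with $\Ro\ge0$ and $H_2(M;\Q)=0$. Then, for every choice of the pole,
\[
m^{(p)}_{iso}(M,g)\ \ge\ \frac1{8\pi}\lim_{t\to\infty}F(t)\ \ge\ 0 .
\]
Moreover, $m^{(p)}_{iso}(M,g)=0$ if and only if $(M,g)$ is isometric to $\R^3$.
\end{theorem}

\begin{proof}
Let $8\pi m_o=\lim_{t\to\infty} F(t)\in[0,\infty]$ and $D=4\pi-A$. By~\eqref{eq:rep} and monotone convergence,
\[
tD(t)\nearrow\frac k{k+1}\,8\pi m_o=4\pi(3-p)\,m_o .
\]
By~\eqref{eq:flux}, $(4\pi t^2)^{-1}|\na\rho|^{p-1}d\sigma$ is a probability measure on almost every $\Sigma_t$, and the mean of $|\na\rho|^{3-p}$ is $A(t)/4\pi$. Jensen's inequality gives
\[
\int_{\Sigma_t}\frac{d\sigma}{|\na\rho|}\ \ge\ 4\pi t^2\Big(\frac{A(t)}{4\pi}\Big)^{-\frac p{3-p}}\ \ge\ 4\pi t^2+\frac p{3-p}\,t^2D(t).
\]
Fix a real number $m<m_o$. By the Coarea Formula, for all large $t$ the open set $\{\rho<t\}$ has volume, possibly infinite, strictly greater than $\frac{4\pi}3t^3+2\pi p\,m\,t^2$. These sets cover $M$. Hence there are $t_j\to\infty$ and an exhaustion by smooth compact domains $K_j\subset\{\rho<t_j\}$ such that
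\[
|K_j|\ge\frac{4\pi}3t_j^3+2\pi p\,m\,t_j^2 .
\]
Put $s=t_j^{-k}$. For large $\Om$, the function $\min\{P_\Om/s,1\}$, extended by $1$ on $U_S$, is a competitor for $\mathrm{Cap}_p(K_j)$. Letting $\Om\nearrow M$ and using~\eqref{eq:flux}, we get
\[
\mathrm{Cap}_p(K_j)\le s^{-p}\int_{\{G<s\}}|\na G|^p=4\pi k^{p-1}t_j^{3-p},
\]
that is, $r_p(K_j)\le t_j$. The quotient that defines the mass is decreasing in $r_p$, so $m^{(p)}_{iso}\ge m$. This proves the inequality. If the mass vanishes, then $m_o=0$ and Theorem~\ref{thm:main}(iii) applies. Conversely, $\R^3$ has zero mass by the Euclidean isocapacitary inequality.
\end{proof}

\section{Noncompact level sets and optimal constants}\label{sec:ex}

In this section $p=2$. We first show that the decay assumption of~\cite[Theorem~1.1]{AMO} does not follow from the other assumptions of that theorem.

\begin{proposition}\label{prop:ex}
There is a complete nonparabolic metric on $\R^3$ with $\Ro>0$ whose minimal Green's function does not tend to zero at infinity.
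\end{proposition}

\begin{proof}
In cylindrical coordinates $(r,\vartheta,x_3)$ we consider metrics of Brill's form
\[
g=e^{2U}\big(e^{2\alpha}(dr^2+dx_3^2)+r^2d\vartheta^2\big),
\]
where $U$ is smooth and axisymmetric, and $\alpha=\alpha(r)$ is smooth and even with $\alpha(0)=0$. Such a metric is smooth on $\R^3$. With Euclidean operators on the right-hand side,
\[
\Ro=-2e^{-2U-2\alpha}\big(\alpha''+2\Delta U+|\na U|^2\big).
\]
Let $U_0=-\frac32\log(1+r^2)$ and $\omega=\frac12(1+r^2)^{-3/4}$. Define $\alpha$ by $\alpha(0)=\alpha'(0)=0$ and
\[
\alpha''=-2\Delta U_0-|\na U_0|^2-\omega=\frac{12-9r^2}{(1+r^2)^2}-\omega .
\]
Then $\alpha'(\infty)=\frac{3\pi}4-\int_0^\infty\omega\ge\frac{3\pi}4-\frac32>0$, so $U_0+\alpha$ is bounded below.

Multiplying $2\log|x|$ by an angular and a radial cut-off, we obtain a smooth axisymmetric $\psi\ge0$ that vanishes on $\{x_3\ge0\}$, equals $2\log|x|$ on $\{x_3\le-r,\ |x|\ge2\}$, and satisfies
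\[
|\na\psi|^2+|\na\na\psi|\le C(1+|x|)^{-3/2}.
\]
Put $U=U_0+\psi(x/L)$ with $L\ge1$. Since $|\na U_0|\le3(1+r^2)^{-1/2}$, we get
\[
\alpha''+2\Delta U+|\na U|^2\le-\omega+CL^{-1/4}\omega .
\]
So $\Ro>0$ for large $L$. The metric is complete because $g\ge c\,(dr^2+dx_3^2)$. The Dirichlet energy of a function $\varphi$ is at least $\int e^U(\pa_3\varphi)^2dx$, and $e^U\ge c\,x_3^2$ on $\{r\le1,\ x_3\le-2L\}$. Hence the disc $\{r\le1,\ x_3=-2L\}$ has positive capacity, and $g$ is nonparabolic.

The minimal Green's function $G$ with pole at the origin is axisymmetric. On $\{x_3>1\}$ it is bounded, it solves the Euclidean equation $\dv(e^{U_0}\na G)=0$, and $\int_{\{x_3>1\}} e^{U_0}|\na G|^2dx<\infty$. The weight $e^{U_0}=(1+r^2)^{-3/2}$ is integrable on $\R^2$. Test the equation with $\zeta(x_3)\eta(r/j)$, where $\zeta\in C_c^\infty(1,\infty)$ and $\eta$ is a cut-off equal to $1$ near $0$, and let $j\to\infty$. We find that
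\[
x_3\longmapsto\int_{\R^2}e^{U_0}\,G\,dx_1dx_2
\]
is affine on $(1,\infty)$. It is also positive, so it cannot tend to zero as $x_3\to\infty$. By dominated convergence, $G$ does not tend to zero at infinity.
\end{proof}

Since $\inf G=0$ and $\R^3$ has one end, the level sets $\{G=s\}$ in this example are noncompact for all small $s>0$.

\begin{remark}
For each $\beta$, neither the coefficient $4\pi\beta$ in $F_\beta$ nor the constant in~\eqref{eq:grad} can be lowered. Let $M=\R^3\setminus\{z_1,\dots,z_\beta\}$ with $g=\varphi^4g_{\R^3}$, where $\varphi=1+\sum_i|x-z_i|^{-1}$. This manifold is complete and scalar flat, it has second Betti number $\beta$, and
\[
G(x)=\frac1{\varphi(o)\,\varphi(x)\,|x-o|}.
\]
There are $1+\beta$ asymptotically flat ends. In the standard chart $\bar x$ of each of them, $G=c/|\bar x|+O_2(|\bar x|^{-2})$ for some $c>0$. Hence $A\to4\pi(1+\beta)$, $B\to8\pi(1+\beta)$ and $F(t)/t\to-4\pi\beta$ as $t\to\infty$. As $F(0^+)=0$, the function $F(t)+ct$ is not nondecreasing for any $c<4\pi\beta$.
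\end{remark}

Under their decay assumptions, Colding and Minicozzi~\cite{CM} proved the second inequality below with the constant $48\pi$; see also~\cite{CF}. Theorem~\ref{thm:main} removes the assumptions and gives the best constant. The comparison with the Schwarzschild metric in the proof is in the spirit of Miao's inequalities for asymptotically flat manifolds~\cite{Miao}.

\begin{corollary}\label{cor:CV}
Let $(M,g)$ be a complete nonparabolic $3$-manifold with $\Ro\ge0$ and $H_2(M;\Q)=0$. Then, for every $t>0$,
\[
0\le F(t)\le\frac{16\pi}3\,t,\qquad
\frac1t\int_0^t\int_{\Sigma_\tau}\Ro\,d\sigma\,d\tau\le\frac{32\pi}3 .
\]
Both upper bounds are optimal.
\end{corollary}

\begin{proof}
Every level set of $G$ contains a regular point by Hopf's Lemma, so $A>0$. Let $x=\sqrt{A/4\pi}\in(0,1]$, and let a dot denote differentiation with respect to $\log t$. By~\eqref{eq:AB} with $k=1$, we have $\dot A=2A-B$ and $F=t(4\pi-A+\dot A)$. The Cauchy--Schwarz inequality gives $E\ge\frac34\dot A^2/A$. Hence $F'\ge E$ implies that
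\[
2x\ddot x\ge\dot x^2+x^2-1
\]
in the sense of measures. The right-continuous function $\psi=\dot x+x-1$ therefore satisfies $2x\dot\psi\ge\psi(\psi+2)$. If $\psi$ were positive somewhere, it would grow at least exponentially from there on. So would $\dot x\ge\psi$, contradicting $x\le1$. Thus $\dot x\le1-x$, and
\[
F=4\pi t\,(1-x^2+2x\dot x)\le4\pi t\,(1-x)(1+3x)\le\frac{16\pi}3\,t .
\]
The second inequality follows because $F(t)\ge\int_0^tE$.

For optimality, consider $g=dr^2+\varphi(r)^2g_{\mathbb S^2}$ with the pole at $r=0$. Then
\[
\Ro=\frac{2(1-\varphi'^2)}{\varphi^2}-\frac{4\varphi''}\varphi,\qquad G(r)=\int_r^\infty\varphi^{-2},
\]
and $\int_0^t\int_{\Sigma_\tau}\Ro=4\pi\int_{\{G>1/t\}}\Ro\,G^{-2}dr$. Let $\varphi=r/3$ on $[0,3]$. For $r\ge3$, let $\varphi$ solve $\Ro=0$ with $\varphi(3)=1$ and $\varphi'(3^+)=-1/3$. This is a Schwarzschild metric, with $\varphi''=\frac49\varphi^{-2}$ and $\varphi'(\infty)=1$. So $G(3)=3$, and $G=9/r$ on $(0,3]$. The scalar curvature is $16/r^2$ on $(0,3)$, and it has an atom of size $8/3$ at $r=3$. Therefore
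\[
4\pi\int_{(0,3]}\Ro\,G^{-2}\,dr=\frac{64\pi}{27}+\frac{32\pi}{27}=\frac{32\pi}3\cdot\frac1{G(3)} .
\]
Now round off the vertex by a concave function with $\varphi'=1$ near the origin. On a short interval after $r=3$, replace the atom by a smooth nonnegative bump of the same size, and continue by solving the equation for $\varphi$ with this prescribed $\Ro$, cut off smoothly to zero. This gives smooth complete metrics on $\R^3$ with $\Ro\ge0$ for which the quotient in the second inequality tends to $32\pi/3$. The first inequality implies the second, so it is optimal too.
\end{proof}

\section{Further directions}

For proper $G$ and $p=2$, it is shown in~\cite{AMO} that $F$ is absolutely continuous, with an exact formula for $F'$. For noncompact level sets we have proved only the inequality $F_\beta'\ge E$, and we do not know whether $F'$ can have a singular part. We also do not know whether, for $\beta=0$, finiteness of $\lim_{t\to\infty}F(t)$ forces $G$ to be proper. Finally, Theorem~\ref{thm:pmt} is proved only for $\beta=0$. It would be interesting to extend it to one-ended manifolds with finite $\beta$.

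\begin{thebibliography}{99}

\bibitem{AMMO} V.~Agostiniani, C.~Mantegazza, L.~Mazzieri and F.~Oronzio, \emph{Riemannian Penrose inequality via nonlinear potential theory}, arXiv:2205.11642.

\bibitem{AMO} V.~Agostiniani, L.~Mazzieri and F.~Oronzio, \emph{A Green's function proof of the Positive Mass Theorem}, Comm. Math. Phys. \textbf{405} (2024); arXiv:2108.08402.

\bibitem{BF} L.~Benatti and M.~Fogagnolo, \emph{An isoperimetric characterization of a new ADM-like mass for $C^0$-asymptotically flat manifolds}, arXiv:2608.27103.

\bibitem{BFM} L.~Benatti, M.~Fogagnolo and L.~Mazzieri, \emph{Nonlinear isocapacitary concepts of mass in $3$-manifolds with nonnegative scalar curvature}, arXiv:2305.01453.

\bibitem{BPP} L.~Benatti, A.~Pluda and M.~Pozzetta, \emph{Fine properties of nonlinear potentials and a unified perspective on monotonicity formulas}, arXiv:2411.06462.

\bibitem{CCLT} P.-Y.~Chan, J.~Chu, M.-C.~Lee and T.-Y.~Tsang, \emph{Monotonicity of the $p$-Green functions}, arXiv:2202.13832.

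\bibitem{CF} J.~Chen and H.~Fu, \emph{Harmonic functions and comparison geometry for noncompact $3$-manifolds with nonnegative scalar curvature}, arXiv:2611.11331.

\bibitem{CM} T.~H.~Colding and W.~P.~Minicozzi~II, \emph{Gradient estimates for scalar curvature}, arXiv:2501.17947.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Gro} M.~Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{HKKZ} S.~Hirsch, D.~Kazaras, M.~Khuri and Y.~Zhang, \emph{Rigid comparison geometry for Riemannian bands and open incomplete manifolds}, arXiv:2209.12857.

\bibitem{Hol} I.~Holopainen, \emph{Nonlinear potential theory and quasiregular mappings on Riemannian manifolds}, Ann. Acad. Sci. Fenn. Ser. A~I Math. Dissertationes \textbf{74} (1990).

\bibitem{Jau} J.~L.~Jauregui, \emph{ADM mass and the capacity-volume deficit at infinity}, Comm. Anal. Geom. \textbf{31} (2023).

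\bibitem{Lie88} G.~M.~Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{12} (1988), 1203--1219.

\bibitem{Lie91} G.~M.~Lieberman, \emph{The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. Partial Differential Equations \textbf{16} (1991), 311--361.

\bibitem{MRS} L.~Mari, M.~Rigoli and A.~G.~Setti, \emph{On the $1/H$-flow by $p$-Laplace approximation: new estimates via fake distances under Ricci lower bounds}, Amer. J. Math. \textbf{144} (2022), 779--849.

\bibitem{Miao} P.~Miao, \emph{Mass, capacitary functions, and the mass-to-capacity ratio}, arXiv:2207.03467.

\bibitem{MW1} O.~Munteanu and J.~Wang, \emph{Comparison theorems for three-dimensional manifolds with scalar curvature bound}, arXiv:2105.12103.

\bibitem{MW2} O.~Munteanu and J.~Wang, \emph{Bottom spectrum and parabolicity of $3$-manifolds with scalar curvature lower bound}, arXiv:2607.06508.

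\bibitem{Stern} D.~Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. \textbf{122} (2022), 259--269.

\bibitem{YZ} J.~You and H.~Zhang, \emph{Topological rigidity of contractible $3$-manifolds and handlebody interiors under nonnegative scalar curvature}, arXiv:2607.25015.

\end{thebibliography}
\end{document}
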